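\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{example}[prop]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\Sim}{\mathrm{Sim}}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}

\title{Similarity structures on non-compact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kourganoff proved that the universal cover of a compact manifold with a non-Riemannian similarity structure is flat, irreducible, or the product of a Euclidean space and an irreducible manifold. We show that compactness is not needed. The same trichotomy holds on every complete $n$-manifold whose Lee form is in $L^n$. Up to a set of conformal capacity zero, it also holds, with no condition on the Lee form, on every complete manifold of finite volume or of volume growth $O(r^n)$. We determine the exact growth threshold, and we show that $L^n$ cannot be replaced by $L^p$ for any $p>n$. Both results follow from one theorem, whose only assumption is that the incomplete paths form a family of conformal modulus zero. In the third case, the leaves of the flat foliation still have compact flat closures, once the set of capacity zero has been filled in. The compact case is not used in the proofs.
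\end{abstract}

\section{Introduction}

\subsection{Similarity structures}

A diffeomorphism $\phi$ between Riemannian manifolds is a \emph{similarity} if it multiplies all lengths by a constant $\rho(\phi)>0$, called its \emph{ratio}. We write $\Sim(N)$ for the group of similarities of $N$. Let $M$ be a connected smooth manifold of dimension $n$, without boundary, and let $\Gamma=\pi_1(M)$. A \emph{similarity structure} on $M$ is a smooth metric $g$ on the universal cover $\tilde M$ for which $\Gamma\subseteq\Sim(\tilde M)$. It is \emph{Riemannian} if $\rho=1$ on $\Gamma$.

A metric $g_0$ on $M$ is \emph{compatible} with the structure if its lift satisfies $g=e^{2f}\tilde g_0$ for some function $f$. Then $df$ descends to a closed $1$-form $\theta$ on $M$, the \emph{Lee form}. Every pair $(g_0,\theta)$ with $\theta$ closed arises in this way, and the structure is Riemannian exactly when $\theta$ is exact. Our starting point is the following result \cite[Theorem 1.5]{Kou}.

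\begin{thm}[Kourganoff]\label{thmKou}
If $M$ is compact and the similarity structure is not Riemannian, then $\tilde M$ is flat, or irreducible, or isometric to $\R^q\times N$ with $q\geq1$ and $N$ non-flat, non-complete and irreducible.
\end{thm}

Belgun and Moroianu \cite{BM} had obtained the first two alternatives under a condition on the lifetimes of geodesics. Matveev and Nikolayevsky discovered the third one \cite{MN1} and proved the theorem for analytic metrics \cite{MN2}. Flamencourt and Zeghib \cite{FZ1} later gave another proof, and the manifolds of the third kind, now called locally conformally product manifolds, are studied for instance in \cite{Fla,FZ2,FZ3}. All these results concern compact manifolds.

Compactness cannot just be replaced by the existence of a complete compatible metric, since such a metric always exists. We will use the following condition instead. A \emph{density} is a Borel function $\omega:\tilde M\to[0,+\infty]$ such that $\omega\circ\gamma=\rho(\gamma)^{-1}\omega$ for all $\gamma\in\Gamma$. The line element $\omega\,ds$ and the measure $\omega^n\,d\vol$ then descend to $M$. We write $\ell_\omega(c)=\int_c\omega\,ds$, and $\int_M\omega^n$ for the total mass. A locally Lipschitz path, defined on a half-open interval, is \emph{incomplete} if it has finite length and no limit.

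\begin{definition}\label{defAC}
A similarity structure is \emph{almost complete} if there is a density $\omega$ such that $\int_M\omega^n<\infty$ and $\ell_\omega(c)=\infty$ for every incomplete path $c$ of $(\tilde M,g)$.
\end{definition}

In the language of \cite{Fug}, the projections to $M$ of the incomplete paths form a family of conformal modulus zero. Here are three sources of examples. Each contains all compact manifolds.

\begin{example}\label{exVolume}
If some compatible metric $g_0$ is complete and has finite volume, the structure is almost complete. Take $\omega=e^{-f}$, so that $\ell_\omega$ is the length for $\tilde g_0$.
\end{example}

\begin{example}\label{exGrowth}
More generally, suppose that $g_0$ is complete and that the volumes $v(r)$ of the balls around a point $o$ satisfy
\begin{equation}\label{eqGrowth}
\int_1^\infty\Big(\frac r{v(r)}\Big)^{\frac1{n-1}}dr=\infty .
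\end{equation}
This holds if $v(r)=O(r^n)$, and it is the classical test for conformal parabolicity \cite{ZK}. Put $a_j=(2^{jn}/v(2^{j+1}))^{1/(n-1)}$ and $A_j=a_0+\dots+a_j$. By \eqref{eqGrowth}, $A_j\to\infty$. Hence $\sum a_j/A_j=\infty$, whereas $\sum a_j/A_j^n<\infty$. Let $\psi=2^{-j}a_j/A_j$ on the annulus $2^j\le d(o,\cdot)<2^{j+1}$, and $\psi=1$ on the unit ball. The second series shows that $\psi\in L^n(M,g_0)$. The first shows that every path of infinite $g_0$-length has infinite length for $\psi^2g_0$. So $\omega=e^{-f}\psi$ satisfies Definition~\ref{defAC}.
\end{example}

\begin{example}\label{exLee}
Suppose that $g_0$ is complete, of arbitrary growth, and that $\theta\in L^n(M,g_0)$. Take $\omega=|df|_g$, so that $\int_M\omega^n=\|\theta\|_{L^n}^n$. If a path has finite length and finite $\ell_\omega$, then $f$ is bounded along it. It therefore has finite $\tilde g_0$-length, and converges. So the structure is almost complete.
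\end{example}

A closed subset of an $n$-manifold is \emph{polar} if it has conformal capacity zero, that is, locally, capacity zero for the Sobolev space $W^{1,n}$. Polar sets have Hausdorff dimension zero. For $n\le2$ every metric is flat or irreducible, so \emph{we assume $n\geq3$ throughout}. Our main result is the following.

\begin{thm}\label{thmMain}
Let $M$ carry an almost complete similarity structure which is not Riemannian. Then exactly one of the following holds.
\begin{enumerate}
\item $\tilde M=\R^n\setminus Z$, where $Z$ is a closed polar set containing $0$, and $\Gamma$ is a discrete subgroup of $\R_{>0}\times O(n)$.
\item $\tilde M$ has irreducible holonomy.
\item $\tilde M=(\R^q\times N)\setminus Z$, where $q\geq1$, the manifold $N$ is simply connected, non-flat, non-complete and irreducible, and $Z$ is a closed polar set. The action of $\Gamma$ extends to a proper action on $\R^q\times N$ by similarities.
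\end{enumerate}
\end{thm}

The set $Z$ cannot be dispensed with. Indeed, a compact manifold minus a point has a complete metric of finite volume in the given conformal class. In the situation of Example~\ref{exLee}, however, $Z$ disappears.

\begin{cor}\label{corLee}
Let $(M,g_0)$ be complete, and let $\theta\in L^n$ be a closed, non-exact $1$-form; for instance, let the volume be finite and $\theta$ be bounded. Then $(\tilde M,g)$ is isometric to $\R^n\setminus\{0\}$, or is irreducible, or is isometric to $\R^q\times N$ with $q\geq1$ and $N$ non-flat, non-complete and irreducible.
\end{cor}

For compact $M$, Corollary~\ref{corLee} is Theorem~\ref{thmKou} together with Fried's description of the flat case \cite{Fri}.

\begin{example}
The third case occurs on non-compact manifolds. Let $A\in SL_2(\mathbb Z)$ have eigenvalues $\lambda\in(0,1)$ and $\lambda^{-1}$, with corresponding coordinates $(x,y)$. Let $(B,g_B)$ be complete, non-compact and of finite volume. Following \cite{MN1,Fla}, put the metric
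\[ g=dx^2+z^4dy^2+dz^2+z^2g_B \]
on $\mathbb T^2\times(0,\infty)\times B$, and divide by $(x,y,z,b)\mapsto(\lambda x,\lambda^{-1}y,\lambda z,b)$. The compatible metric $z^{-2}g$ is complete, has finite volume, and its Lee form has norm $1$.
\end{example}

The growth condition \eqref{eqGrowth} is optimal, and the exponent in Corollary~\ref{corLee} cannot be increased.

\begin{prop}\label{propSharp}
Let $1\le k\le n/2$. There is a non-Riemannian similarity structure on $S^1\times\R^{n-1}$ whose holonomy has $k$ non-flat irreducible factors and for which, if $2k<n$, no leaf of the flat factor is complete. It admits:
\begin{enumerate}
\item for every $p>n$, a complete compatible metric whose Lee form is in $L^p$;
\item for every positive function $v$ such that $v(r)/r$ is non-decreasing and \eqref{eqGrowth} fails, a complete compatible metric of volume growth $O(v(r))$.
\end{enumerate}
\end{prop}

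\noindent\textbf{Closures of the leaves.} For compact manifolds of the third kind, Kourganoff showed that the leaves of the flat factor have flat closures, which come from a lattice in an abelian group \cite[Section 4]{Kou}. In our setting it is not even clear that these closures are compact. We prove that they are.

\begin{thm}\label{thmClosures}
In the third case of Theorem~\ref{thmMain}, let $\overline P$ be the closure of the projection of $\Gamma$ to $\Sim(N)$. Its identity component $\overline P^0$ is abelian, non-compact, and acts by isometries. Let $\R^q$ act on itself by translations. Then $\Gamma\cap(\R^q\times\overline P^0)$ is a cocompact lattice in $\R^q\times\overline P^0$. For every $y\in N$, the closure of the image of $\R^q\times\{y\}$ in $\Gamma\backslash(\R^q\times N)$ is a compact flat orbifold.
\end{thm}

\subsection{De Rham decomposition}

The first step towards Theorem~\ref{thmMain} needs a weaker assumption. We call a similarity structure \emph{geodesically almost complete} if Definition~\ref{defAC} holds with incomplete geodesics in place of incomplete paths.

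\begin{thm}\label{thmSplit}
If $M$ carries a geodesically almost complete similarity structure, then
\[ \tilde M=(\R^q\times N_1\times\dots\times N_k)\setminus Z \]
isometrically, where $q,k\geq0$, the $N_i$ are simply connected, non-flat and irreducible, and $Z$ is a closed polar set. The action of a subgroup of finite index of $\Gamma$ extends to the product, and preserves each factor.
\end{thm}

Besides complete Riemannian manifolds, which are the subject of de Rham's theorem \cite{dR}, this covers the cones $t^2g_B+dt^2$ over all complete manifolds $B$, divided by $t\mapsto2t$. Those are the subject of Gallot's theorem \cite{Gal}. Their incomplete geodesics are radial and wind forever around circles of $M$, so any positive continuous density of finite mass will do. The weaker assumption does not bound $k$: see Example~\ref{exTwo}.

Our conditions are sufficient, and we do not claim that they are necessary. We do not treat general locally metric connections, which have no underlying conformal structure.

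\subsection{Methods}

The proofs in \cite{Kou,FZ1} construct a transverse Riemannian metric by an equicontinuity argument which relies on compactness. We replace it by the fact that almost every flat of dimension less than $n$ is complete. This is a foliated analogue of the Hardy inequality on arbitrary domains of $\R^d$ for exponents $p>d$ \cite{Lew}. The use of moduli, and the appearance of a polar set, are modelled on the global homeomorphism theorem of Zorich and Gromov \cite{Zor,Gro}.

To bound the number of factors, we estimate the modular function of the similarity group of each factor. The estimate is an instance of the mass transport principle \cite{BLPS}. For compact manifolds, the corresponding determinant identity is deduced from Kourganoff's lattice, as in \cite{FZ2}. Here we argue in the opposite direction, and obtain the lattice from the estimate and from the dilation argument of Zassenhaus and Auslander \cite{Aus,Rag}.

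\subsection{Structure of the paper}

Section~\ref{sectFlats} deals with flats. Theorem~\ref{thmSplit} is proved in Section~\ref{sectSplit}, Theorem~\ref{thmMain} and Corollary~\ref{corLee} in Section~\ref{sectCount}, and Theorem~\ref{thmClosures} in Section~\ref{sectClosures}. Section~\ref{sectSharp} contains the counterexamples.

\section{Completeness of almost all flats}\label{sectFlats}

In this section and the next one, the structure is geodesically almost complete, with density $\omega$. We write $X=\tilde M$ and fix a Borel fundamental domain $\mathcal D\subseteq X$ for $\Gamma$.

There is a canonical parallel orthogonal splitting $TX=E_0\oplus E_1\oplus\dots\oplus E_k$, where the holonomy acts trivially on $E_0$, and irreducibly and non-trivially on the other summands. Locally, $X$ is the corresponding Riemannian product \cite[Chapter IV]{KN}. The group $\Gamma$ preserves $E_0$ and permutes the other summands. Our assumptions pass to finite covers, so we may suppose that $\Gamma$ preserves each $E_i$. When $k\le1$, no cover is needed.

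Split $\R^n=V_0\oplus\dots\oplus V_k$ into coordinate subspaces with $\dim V_i=\operatorname{rank}E_i$. Let $\pi:\cB\to X$ be the bundle of linear isometries $e:\R^n\to T_xX$ such that $eV_i=E_i$ for all $i$. Let $\nu$ be the measure on $\cB$ given by the Riemannian volume and the Haar probability measure of $\prod O(V_i)$. We regard $\omega$ as a function on $\cB$.

For $\xi\in\R^n$, let $H_\xi$ be the standard horizontal vector field, and $\phi_\xi$ its time-one map. Thus $\phi_\xi e$ is obtained by parallel transport of $e$ along the geodesic with initial velocity $e\xi$. The map $\phi_\xi$ is defined on an open set, preserves $\nu$, and has inverse $\phi_{-\xi}$. An element $\gamma\in\Gamma$ acts on $\cB$ by $\gamma e=\rho(\gamma)^{-1}d\gamma\circ e$. It multiplies $\nu$ by $\rho(\gamma)^n$ and satisfies $\gamma\phi_\xi=\phi_{\rho(\gamma)\xi}\gamma$.

Call a subspace $W\subseteq\R^n$ \emph{flat} if the curvature satisfies $R(e\xi,e\eta)=0$ for all $e\in\cB$ and $\xi,\eta\in W$. Examples are lines, subspaces of $V_0$, and planes spanned by some $\xi\in V_i$ and some $\eta\in V_i^\perp$. If $W$ is flat, the fields $H_\xi$, $\xi\in W$, commute. On any ball of $W$ centred at $0$ on which it is defined, $\eta\mapsto\phi_\eta e$ is then an orbit map of the local action of $W$ which they generate.

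\begin{prop}\label{propFlats}
Let $W$ be flat, of dimension $d$ with $1\le d<n$. For $\nu$-almost every $e$, the frame $\phi_\eta e$ is defined for all $\eta\in W$.
\end{prop}

\begin{proof}
Let $\delta(e)\in(0,\infty]$ be the radius of the largest open ball of $W$ centred at $0$ on which $\eta\mapsto\phi_\eta e$ is defined. The function $\delta$ is lower semicontinuous, and $\delta(\gamma e)=\rho(\gamma)\delta(e)$.

Suppose that $\delta(e)<\infty$. There is $\xi\in W$ with $|\xi|=\delta(e)$ such that $\phi_\xi e$ is not defined. For $\eta\in W$ with $|\eta|<\delta(e)$, we have
\begin{equation}\label{eqDelta}
\delta(e)-|\eta|\le\delta(\phi_\eta e)\le|\xi-\eta|.
\end{equation}
The first inequality follows by restricting the orbit map to a ball centred at $\eta$. If the second one failed, the orbit map through $\phi_\eta e$ would extend the integral curve $t\mapsto\phi_{t\xi}e$ to $t=1$, because the two orbit maps agree on the convex intersection of their balls.

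We claim that the integral
\[ J(e)=\int_{\{\eta\in W,\ |\eta|<\delta(e)\}}\omega(\phi_\eta e)^n\,\delta(\phi_\eta e)^{1/2}\,d\eta \]
is infinite. Let $w\in W$ be a unit vector with $\langle w,-\xi\rangle\geq\frac34|\xi|$. For $0<r\le r_0=|\xi|/2$ we have $|\xi+rw|\le|\xi|-r/2$. By \eqref{eqDelta}, the frame $e_r=\phi_{\xi+rw}e$ satisfies $r/2\le\delta(e_r)\le r$. As $r\to0$, the unit speed geodesic $\pi(e_r)$ thus leaves every compact set, so it is incomplete. By H\"older's inequality,
\[ \infty=\int_0^{r_0}\omega(e_r)\,dr\le\Big(\int_0^{r_0}\omega(e_r)^nr^{d-\frac12}dr\Big)^{\frac1n}\Big(\int_0^{r_0}r^{-\frac{d-1/2}{n-1}}dr\Big)^{\frac{n-1}n}. \]
The last integral is finite because $d\le n-1$. Hence $\int_0^{r_0}\omega(e_r)^n\delta(e_r)^{1/2}r^{d-1}dr=\infty$. Integrating over $w$, in polar coordinates centred at $\xi$, proves the claim.

Now consider the measure
\[ \omega(\phi_\eta e)^n\,\delta(\phi_\eta e)^{1/2}\,\delta(e)^{-d-1/2}\,d\nu(e)\,d\eta \]
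on the set of pairs $(e,\eta)\in\cB\times W$ with $|\eta|<\delta(e)<\infty$. It is invariant under the action $(e,\eta)\mapsto(\gamma e,\rho(\gamma)\eta)$ of $\Gamma$. So it gives the same mass to the two fundamental domains $\{\pi(e)\in\mathcal D\}$ and $\{\pi(\phi_\eta e)\in\mathcal D\}$. The first mass is
\[ \int_{\pi^{-1}(\mathcal D)\cap\{\delta<\infty\}}J(e)\,\delta(e)^{-d-1/2}\,d\nu(e). \]
To estimate the second, substitute $e'=\phi_\eta e$, which preserves $d\nu\,d\eta$. By \eqref{eqDelta}, $\delta(e)\geq\max(|\eta|,\delta(e')/2)$. So the second mass is at most
\[ \int_{\pi^{-1}(\mathcal D)\cap\{\delta<\infty\}}\omega(e')^n\delta(e')^{1/2}\int_W\max\big(|\eta|,\tfrac12\delta(e')\big)^{-d-1/2}d\eta\,d\nu(e')\le C\int_M\omega^n<\infty, \]
where $C$ depends only on $d$. Since $J=\infty$ on $\{\delta<\infty\}$, this set is negligible.
\end{proof}

\section{The decomposition theorem}\label{sectSplit}

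In this section we prove Theorem~\ref{thmSplit}. There is nothing to prove if $X$ is irreducible, so we exclude this case. We put $Q_i=V_i\cap\Q^n$.

\subsection{Projections onto the factors}

Let $L$ be a connected Riemannian manifold. We denote by $L^+$ the set of points of its metric completion which have a neighbourhood isometric to an open subset of a smooth Riemannian manifold. Distance-preserving bijections between such open sets are smooth, by the Myers--Steenrod theorem. So $L^+$ is a connected Riemannian manifold in which $L$ is open and dense, and its distance extends that of $L$. A distance-preserving bijection between dense subsets of $L$ and $L'$ extends to an isometry $L^+\to L'^+$, and likewise for similarities.

Let $L_i(x)$ be the leaf of $E_i$ through $x$. A map from an open subset of $X$ to a Riemannian manifold is an \emph{$i$-projection} if it is locally the projection onto the factor tangent to $E_i$, followed by a local isometry. Local isometries are determined by their germs. Hence two $i$-projections from a connected open set to the same manifold coincide if they agree near one point.

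\begin{lemma}\label{lemmaProj}
Assume that $X$ is not flat, and let $E_i\neq0$. There are a connected Riemannian manifold $N_i$ and an $i$-projection $D_i:X\to N_i$ such that, for almost every $x$, the restriction of $D_i$ to $L_i(x)$ extends to an isometry $L_i(x)^+\to N_i$.
\end{lemma}

\begin{proof}
Let $\mathcal P=\cB/O(V_i)$ be the bundle of adapted frames of $E_i^\perp$. The horizontal lift of $E_i$ is integrable on $\mathcal P$. Its leaves $\Lambda(p)$ cover the leaves of $E_i$, and we give them the lifted metric. For $\eta\in V_i^\perp$, the map $\phi_\eta$ descends to an open subset $O_\eta$ of $\mathcal P$. By the local product structure, it sends plaques to plaques isometrically. The structure group of $\mathcal P$ also permutes the leaves isometrically.

\emph{Step 1: transport of a whole leaf.} Let $e\in\cB$ have image $p\in\mathcal P$, and let $\eta\in V_i^\perp$. Say that $(e,\eta)$ is \emph{good} if, for every finite sequence $\xi_1,\dots,\xi_r$ in $Q_i$, the path obtained from $e$ by following $H_{\xi_1},\dots,H_{\xi_r}$, each for time one, exists and lies in the domain of $\phi_\eta$. This is a countable intersection of open conditions. Apply Proposition~\ref{propFlats} to the spans of $\xi$ and $\eta$, for $\xi\in Q_i$; they have dimension at most $2<n$. As the maps $\phi_\xi$ preserve $\nu$, we find that for each $\eta$, the pair $(e,\eta)$ is good for almost every $e$. Consequently, for almost every $(e,\eta)$, both $(e,\eta)$ and $(\phi_\eta e,-\eta)$ are good. We call such a pair \emph{very good}.

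Suppose that $(e,\eta)$ is good, and let $a,b\in\Lambda(p)$. Take a broken geodesic of $\Lambda(p)$ which goes from $p$ to $a$ and then, almost minimally, to $b$. It is described by a finite sequence in $V_i$, which we can approximate by a sequence in $Q_i$. This gives a path in $\Lambda(p)\cap O_\eta$ whose endpoints are arbitrarily close to $a$ and $b$, and whose length is arbitrarily close to $d(a,b)$. So the open subset $\Lambda(p)\cap O_\eta$ of $\Lambda(p)$ is dense and connected, and its intrinsic distance is that of $\Lambda(p)$.

If $(e,\eta)$ is very good, it follows that $\phi_\eta$ is a distance-preserving bijection from $\Lambda(p)\cap O_\eta$ onto $\Lambda(\phi_\eta p)\cap O_{-\eta}$. It therefore extends to an isometry $\Lambda(p)^+\to\Lambda(\phi_\eta p)^+$.

\emph{Step 2: local projections.} Let $U=U'\times U''$ be a product neighbourhood in $X$, where $U'$ is a ball tangent to $E_i$ and $U''$ is a convex ball tangent to $E_i^\perp$. For $y\in U''$, an adapted frame of $T_yU''$ gives a lift $\iota_y:U'\to\Lambda_y$ of the plaque $U'\times\{y\}$ to a leaf of $\mathcal P$. Up to isometry, the pair $(\Lambda_y^+,\iota_y)$ does not depend on the frame. Write $y\sim y'$ if some isometry $\Lambda_y^+\to\Lambda_{y'}^+$ carries $\iota_y$ to $\iota_{y'}$. This is an equivalence relation.

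By Fubini's theorem, for almost every $(y,y')$ there is a very good pair $(e,\eta)$ such that $e$ lies over $U'\times\{y\}$ and $e\eta$ is the initial velocity of the segment from $y$ to $y'$. Then $y\sim y'$ by Step 1. So one equivalence class has full measure. Choose $y$ in this class, put $N_U=\Lambda_y^+$, and let $F_U:U\to N_U$ be the projection onto $U'$ followed by $\iota_y$. We still denote by $\pi$ the projection $\mathcal P\to X$. Then:
\begin{quote}
$(*)$ for almost every $p\in\mathcal P$ over $U$, the germ at $p$ of $F_U\circ\pi|_{\Lambda(p)}$ extends to an isometry $\Lambda(p)^+\to N_U$.
\end{quote}

\emph{Step 3: the global projection.} Let $U_1$ and $U_2$ be two such neighbourhoods, and $O$ a component of their intersection. Choose $p$ over $O$ satisfying $(*)$ for both. We obtain an isometry $\psi:N_{U_1}\to N_{U_2}$ with $\psi\circ F_{U_1}=F_{U_2}$ near $\pi(p)$, hence on $O$. So all the $N_U$ are isometric to one manifold $N_i$. Moreover, the germs of the maps $\psi\circ F_U$, where $\psi:N_U\to N_i$ is an isometry, form a covering space of $X$. Since $X$ is simply connected, this covering has a section, which is an $i$-projection $D_i:X\to N_i$.

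By $(*)$, for almost every $p$, the local isometry $D_i\circ\pi|_{\Lambda(p)}$ agrees near $p$, and so on all of $\Lambda(p)$, with an isometry $\Lambda(p)^+\to N_i$. In particular it is injective. The covering $\Lambda(p)\to L_i(\pi(p))$ is therefore an isometry, and the lemma follows.
\end{proof}

\subsection{Embedding in a product}

If $X$ is not flat, let $Y=N_0\times\dots\times N_k$ and $D=(D_0,\dots,D_k)$, omitting the index $0$ if $E_0=0$. If $X$ is flat, let $Y=\R^n$ and let $D$ be the developing map. In both cases $D:X\to Y$ is a local isometry.

\begin{lemma}\label{lemmaEmbed}
The map $D$ is injective and has dense image. The action of $\Gamma$ extends to an action on $Y$ by similarities, preserving each factor.
\end{lemma}

\begin{proof}
Assume first that $X$ is not flat. By Proposition~\ref{propFlats} and Lemma~\ref{lemmaProj}, there is a set $\cB'\subseteq\cB$ of full measure with the following properties:
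\begin{itemize}
\item all the maps $\phi_\xi$, $\xi\in\bigcup Q_i$, are defined on $\cB'$ and preserve it;
\item $\phi_\xi$ and $\phi_\eta$ commute on $\cB'$ if $\xi\in Q_i$, $\eta\in Q_j$ and $i\ne j$;
\item the conclusion of Lemma~\ref{lemmaProj} holds at every point of $\pi(\cB')$, for every $i$.
\end{itemize}
Here we use that only countably many measure-preserving maps are involved. Let $\mathcal G_i$ be the group of bijections of $\cB'$ generated by the $\phi_\xi$, $\xi\in Q_i$. These groups commute with each other. Let $\mathcal G=\mathcal G_0\cdots\mathcal G_k$, and fix $e\in\cB'$. Approximating broken geodesics by rational ones shows that $\pi(\mathcal G_ie)$ is dense in $L_i(\pi(e))$, and that $\pi(\mathcal Ge)$ is dense in $X$.

Any two points $x,x'$ of $\pi(\mathcal Ge)$ are joined by a chain $x=x_{-1},x_0,\dots,x_k=x'$ in $\pi(\cB')$, with $x_{i-1}$ and $x_i$ on the same leaf of $E_i$. On this leaf, $D_i$ preserves distances and the other $D_j$ are constant. Hence
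\[ d_X(x,x')\le\sum_id_{N_i}(D_ix,D_ix'). \]
By continuity this holds for all $x,x'\in X$, so $D$ is injective. Its image contains the product of the sets $D_i(\pi(\mathcal G_ie))$, which is dense.

Let $\gamma\in\Gamma$. Choose $x$ such that Lemma~\ref{lemmaProj} holds at $x$ and at $\gamma x$. There is $\gamma_i\in\Sim(N_i)$, of ratio $\rho(\gamma)$, with $D_i\circ\gamma=\gamma_i\circ D_i$ on $L_i(x)$. This identity then holds near $x$, and so on $X$.

If $X$ is flat, every plane of $\R^n$ is flat. By Proposition~\ref{propFlats}, the maps $\phi_\xi$ define an action of $\Q^n$ on a set of frames of full measure. An orbit projects to a dense subset of $X$, any two points of which are joined by a geodesic. So $d_X(x,x')=|Dx-Dx'|$ on this subset, hence everywhere. The image of the subset is dense in $\R^n$. Finally, local similarities of $\R^n$ extend to global ones.
\end{proof}

We now identify $X$ with an open subset of $Y$. We put $Z=Y\setminus X$, and $\omega=0$ on $Z$.

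\subsection{The complement is polar}

The next lemma is standard.

\begin{lemma}\label{lemmaProper}
If a connected Riemannian manifold $B$ is not a Euclidean space, then the Lie group $\Sim(B)$ acts properly on $B$. If moreover it contains an element of ratio $\ne1$, then $B$ is not complete.
\end{lemma}

\begin{proof}
The isometry group of a connected, locally compact metric space acts properly \cite[Chapter I, \S4]{KN}. On a complete manifold, a similarity of ratio less than $1$ has a fixed point, and this forces the manifold to be Euclidean \cite[Section 3]{Kou}. So if $B$ is complete, all its similarities are isometries. If $B$ is not complete, let $\delta_B$ be the distance to its Cauchy boundary. Then $\Sim(B)$ is a closed group of isometries of the continuous metric $\delta_B^{-2}g_B$.
\end{proof}

The group $\Gamma$ is discrete in $\Sim(Y)$, since it acts properly discontinuously on $X$. If $Y$ is not Euclidean, or if $\rho=1$ on $\Gamma$, it therefore acts properly on $Y$, and we put $Y'=Y$.

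Otherwise $Y=\R^n$, and we place the origin at the fixed point of some $\gamma\in\Gamma$ with $\rho(\gamma)<1$. Every $\beta\in\Gamma$ fixes $0$. If not, the elements $\gamma^j\beta\gamma^{-j}$, $j\geq0$, would be distinct and would stay in a compact set. So $\Gamma\subseteq\R_{>0}\times O(n)$, and it acts properly on $Y'=\R^n\setminus\{0\}$. Since $\Gamma$ acts freely on $X$, we have $0\in Z$.

In both cases, properness and $\int_M\omega^n<\infty$ imply that $\omega\in L^n_{\mathrm{loc}}(Y')$.

\begin{lemma}\label{lemmaPolar}
The set $Z$ is polar.
\end{lemma}

\begin{proof}
Let $B$ be a small convex ball, relatively compact in $Y'$, and let $z\in Z\cap B$. A segment from a point of $X\cap B$ to $z$, stopped when it first meets $Z$, is an incomplete geodesic of $X$. So $\ell_\omega$ is infinite on the segments of $B$ issuing from $z$ in a non-empty open set of directions. In polar coordinates, this gives
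\[ \int_B\omega(y)\,d(y,z)^{1-n}\,d\vol(y)=\infty\qquad\text{for all }z\in Z\cap B. \]
A set on which the Riesz potential of order $1$ of a non-negative, compactly supported $L^n$ function is infinite has $W^{1,n}$-capacity zero, and hence Hausdorff dimension zero \cite[Sections 2.3 and 5.1]{AH}. Adding the point of $Y\setminus Y'$, if there is one, does not change this.
\end{proof}

\noindent\textbf{End of the proof of Theorem~\ref{thmSplit}.} Since $Z$ has Hausdorff dimension zero, every loop of $Y$ can be pushed into $X$. So $Y$ is simply connected, and so are its factors. For $i\geq1$, the holonomy group of $N_i$ contains that of $X$ acting on $E_i$. Hence $N_i$ is irreducible and not flat. If $X$ is not flat and $q=\dim V_0\geq1$, Proposition~\ref{propFlats} applies to $W=V_0$, and shows that almost every leaf of $E_0$ is complete. So $N_0$ is complete, flat and simply connected, that is, $N_0=\R^q$. \qed

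\section{The number of factors}\label{sectCount}

From now on the structure is almost complete and not Riemannian. If $X$ is flat, we have just seen that the first case of Theorem~\ref{thmMain} holds. So we assume that $X$ is neither flat nor irreducible, and we keep the notation of Section~\ref{sectSplit}. Then $\Gamma$ acts properly on $Y$, and the factors of $Y$ are orientable.

Every incomplete path of $Y$ has infinite $\ell_\omega$. Indeed, it meets $X$, because $Z$ is totally disconnected. Following it from such a point until it first meets $Z$, or to its end if it never does, gives an incomplete path of $X$.

\subsection{An estimate for the modular function}

If $G$ is a Lie group with left Haar measure $\mu$, its modular function is defined by $\mu(Su)=\Delta(u)\mu(S)$ for $S\subseteq G$ and $u\in G$. Thus $\Delta(u)=|\det\mathrm{Ad}(u)|^{-1}$.

\begin{lemma}\label{lemmaTransport}
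Let $Y=A\times B$ be a splitting preserved by $\Gamma$, where $A$ may be a point. Let $G$ be a Lie group acting properly on $B$, and suppose that $\Gamma$ acts on $B$ through a homomorphism $\gamma\mapsto\gamma_B\in G$. Let $G$ act trivially on $A$. Let $(u_j)$ be a countable family in $G$, and $(\epsilon_j)$ a summable family of positive numbers. Then, for almost every $x\in G$ and every compact set $K\subseteq Y$,
\[ \sup_j\ \epsilon_j\,\Delta(u_j)\int_{xu_jK}\omega^n\,d\vol<\infty . \]
\end{lemma}

\begin{proof}
Let $K=K_A\times K_B$ and $Q\subseteq G$ be compact. It suffices to find $C$ such that
\[ I(u):=\int_Q\int_{xuK}\omega^n\,d\vol\,d\mu(x)\le C\,\Delta(u)^{-1}\qquad\text{for all }u\in G. \]
Indeed, one can then sum over $j$, and exhaust $Y$ and $G$ by compact sets. By the invariance of $\omega^nd\vol$ and of $\mu$,
\[ I(u)=\int_{\mathcal D}\omega(y)^n\sum_{\gamma\in\Gamma}\mu\{x\in G:\ \gamma y_A\in K_A,\ \gamma_Bx\in Q,\ y_B\in xuK_B\}\,d\vol(y). \]
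Fix $b_0\in B$. Given $x$ and $y$, suppose that $\gamma$ and $\gamma'$ both satisfy the first two conditions. Then $\gamma'\gamma^{-1}$ sends a point of $K_A\times\{b_0\}$ into $K_A\times QQ^{-1}b_0$. Since $\Gamma$ acts properly on $Y$, the number of such $\gamma$ is at most a constant $C_1$. So the sum is at most
\[ C_1\,\mu\{x:y_B\in xuK_B\}=C_1\,\Delta(u)^{-1}\mu\{x:y_B\in xK_B\}. \]
The last set is contained in a left translate of the compact set $\{x:xK_B\cap K_B\neq\emptyset\}$, so its measure is bounded independently of $y$. We conclude using $\int_M\omega^n<\infty$.
\end{proof}

Now group the factors of $Y$ so that $Y=Y_1\times Y_2$, with $n_i=\dim Y_i\geq1$, and fix a base point. Let $s\in\Sim(Y_1)$ preserve the orientation. If $U_1\subseteq Y_1$ is a small enough closed ball around the base point, there is a smooth family of embeddings $\Phi_t:U_1\to Y_1$, $t\in[0,1]$, from the inclusion to $s|_{U_1}$. To construct it, join a linear frame at the centre to its image under $ds$, and use the exponential map along this path of frames. Let $U_2$ be a small closed ball around the base point of $Y_2$, and let $U=U_1\times U_2$.

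For $u=(u_1,u_2)\in\Sim(Y_1)\times\Sim(Y_2)$ and $y\in U$, the path
\[ c_y(t)=u\big(\Phi_t(y_1),y_2\big) \]
goes from $uy$ to $usy$. We call the family $(c_y)_{y\in U}$ the \emph{move by $s$ at $u$}, and $\int_U\ell_\omega(c_y)\,d\vol(y)$ its \emph{cost}. Moves by elements of $\Sim(Y_2)$ are defined symmetrically. The same $U$ serves for any finite set of elements $s$.

\begin{lemma}\label{lemmaMove}
There are a constant $C$ and a compact set $K\subseteq Y$, independent of $u$, such that the paths of the move by $s\in\Sim(Y_1)$ at $u$ have length at most $C\rho(u_1)$, and
\[ \mathrm{cost}^n\le C\Big(\frac{\rho(u_1)}{\rho(u_2)}\Big)^{n_2}\int_{uK}\omega^n\,d\vol . \]
\end{lemma}

\begin{proof}
Let $K=\bigcup_t\Phi_t(U_1)\times U_2$. The speed of $c_y$ is at most $C\rho(u_1)$, and the Jacobians of the $\Phi_t$ are bounded below. So the cost is at most $C\rho(u_1)\int_K\omega\circ u\,d\vol$. Apply H\"older's inequality, and use that the Jacobian of $u$ is $\rho(u_1)^{n_1}\rho(u_2)^{n_2}$.
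\end{proof}

\begin{prop}\label{propModular}
Assume that $Y_1$ is not flat. Let $G$ be a closed subgroup of $\Sim(Y_1)$ containing the projection of $\Gamma$. Then its modular function satisfies
\[ \Delta(a)\le\rho(a)^{n_2}\qquad\text{for all }a\in G\text{ with }\rho(a)<1. \]
\end{prop}

\begin{proof}
By Lemma~\ref{lemmaProper}, $G$ acts properly on $Y_1$. Replacing $a$ by $a^2$, we may assume that it preserves the orientation. Put $\lambda=\rho(a)$, and suppose that $\Delta(a)>\lambda^{n_2}$. Choose $x$ as in Lemma~\ref{lemmaTransport}, with $B=Y_1$, $u_j=a^j$ and $\epsilon_j=j^{-2}$ for $j\geq1$. By Lemma~\ref{lemmaMove}, the move by $a$ at $(xa^j,\mathrm{Id})$ has length at most $C\lambda^j$, and
\[ \mathrm{cost}^n\le Cj^2\big(\lambda^{n_2}/\Delta(a)\big)^j . \]
So the lengths and the costs are both summable. Concatenating these moves, we obtain for almost every $y\in U$ a path of finite length and finite $\ell_\omega$. It passes through the points $(xa^jy_1,y_2)$, which leave every compact set by properness. It is therefore incomplete, which is a contradiction.
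\end{proof}

\subsection{End of the proof of Theorem~\ref{thmMain}}

Suppose that $k\geq2$. Then we can choose $Y_1$ and $Y_2$ both non-flat. Let $G_i=\Sim(Y_i)$ and $G=G_1\times G_2$. This group acts properly on $Y$, and its modular function $\Delta$ is the product of those of $G_1$ and $G_2$. Choose $\gamma\in\Gamma$ of ratio $\lambda<1$, preserving the orientations of $Y_1$ and $Y_2$. Write $\gamma=ab=ba$ with $a\in G_1$ and $b\in G_2$. By Proposition~\ref{propModular},
\begin{equation}\label{eqTwo}
\Delta(a)\le\lambda^{n_2},\qquad\Delta(b)\le\lambda^{n_1}.
\end{equation}
We will deduce that $\gamma$ is represented by loops of $M$ with very small $\ell_\omega$. Running along these loops will produce an incomplete path of finite $\ell_\omega$.

Apply Lemma~\ref{lemmaTransport} with $B=Y$, the family $a^{-i}b^{-j}$ for $i,j\geq0$, and the weights $(1+i+j)^{-3}$. Choose $x\in G$ such that its conclusion holds for each of $x$, $ax$ and $abx$. Put $a'=x^{-1}ax\in G_1$ and $b'=x^{-1}bx\in G_2$. Let $x^*\in\{x,ax,abx\}$. By Lemma~\ref{lemmaMove} and \eqref{eqTwo}, the move by $a$ or $a'$ at $x^*a^{-i}b^{-j}$ satisfies
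\[ \mathrm{cost}^n\le C\lambda^{n_2(j-i)}(1+i+j)^3\lambda^{n_2i+n_1j}=C(1+i+j)^3\lambda^{nj}. \]
The same argument applies to the other factor. As $n\geq3$, we obtain at $x^*a^{-i}b^{-j}$:
\begin{equation}\label{eqCost}
\begin{aligned}
&\text{a move by $a$ or $a'$ costs at most } C(1+i+j)\lambda^j,\\
&\text{a move by $b$ or $b'$ costs at most } C(1+i+j)\lambda^i.
\end{aligned}
\end{equation}

For $m\geq1$ and $y\in U$, let $p_m=xa^{-m}b^{-m}y$. We define a path $\alpha_m$ from $p_m$ to $\gamma p_m$ by following the chain
\[ xa^{-m}b^{-m}\to xb^{-m}\to axb^{-m}\to axa^{-m}b^{-m}\to axa^{-m}\to abxa^{-m}\to abxa^{-m}b^{-m}, \]
applied to $y$. The first three arrows consist of $m$ moves by $a$, one move by $a'$, and $m$ moves by $a$ run backwards. All of them take place at $j=m$. The last three consist of $m$ moves by $b$, one move by $b'$, and $m$ moves by $b$ run backwards. All of them take place at $i=m$. We also define a path $\beta_m$ from $p_m$ to $p_{m+1}$, made of one move by $a$ and one move by $b$, both run backwards.

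By \eqref{eqCost} and Lemma~\ref{lemmaMove}, the paths $\alpha_m$ and $\beta_m$ have cost at most $Cm^2\lambda^m$ and length at most $Cm\lambda^{-m}$. Now concatenate, for $m=1,2,\dots$, the paths
\[ \gamma^{2m}\alpha_m,\qquad\gamma^{2m+1}\alpha_m,\qquad\gamma^{2m+2}\beta_m . \]
The $m$-th group goes from $\gamma^{2m}p_m$ to $\gamma^{2m+2}p_{m+1}$, and has length at most $Cm\lambda^m$. Since $\ell_\omega$ is $\Gamma$-invariant, it has cost at most $Cm^2\lambda^m$. For almost every $y$, the whole path thus has finite length and finite $\ell_\omega$. The first coordinate of $\gamma^{2m}p_m$ is the image of $y_1$ under a similarity of ratio $\rho(x_1)\lambda^m$, where $x_1$ is the first component of $x$. It therefore leaves every compact subset of $Y_1$. So the path is incomplete, and we have reached a contradiction.

Hence $k=1$, and $q\geq1$ because $X$ is reducible. In particular, no finite cover was needed in Section~\ref{sectFlats}. The manifold $N=N_1$ is not complete, by Lemma~\ref{lemmaProper}. This proves Theorem~\ref{thmMain}. \qed

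\subsection{Proof of Corollary~\ref{corLee}}

By Example~\ref{exLee}, Theorem~\ref{thmMain} applies, with $\omega=|df|_g$. In the first and third cases, we must show that $Z\cap Y'=\emptyset$. Suppose that $z\in Z\cap Y'$. Since $Z$ has Hausdorff dimension zero and $\omega\in L^n_{\mathrm{loc}}(Y')$, almost every short unit speed geodesic $c:(0,r_0]\to Y$ issuing from $z$ lies in $X$ and satisfies $\int_0^{r_0}\omega(c(r))^nr^{n-1}dr<\infty$. H\"older's inequality gives
\[ |f(c(r))-f(c(r_0))|\le C\big(\log(r_0/r)\big)^{1-1/n}. \]
It follows that $\int_0^{r_0}e^{-f(c(r))}dr<\infty$. So $c$ has finite length for the complete metric $\tilde g_0$, although it has no limit in $X$ as $r\to0$. This is impossible. \qed

\section{Closures of the leaves}\label{sectClosures}

We now prove Theorem~\ref{thmClosures}. We will use the Zassenhaus lemma \cite[Theorem 8.16]{Rag}: every Lie group has a neighbourhood $\Omega$ of the identity such that the intersection of $\Omega$ with any discrete subgroup lies in a connected nilpotent Lie subgroup.

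An element $\gamma\in\Gamma$ acts on $\R^q\times N$ by
\[ \gamma(v,y)=\big(\rho(\gamma)R_\gamma v+t_\gamma,\ \gamma_Ny\big),\qquad R_\gamma\in O(q). \]
Let $H$ be the closure of the group of pairs $(R_\gamma,\gamma_N)$ in $O(q)\times\overline P$. Since $O(q)$ is compact, $H$ projects onto $\overline P$, and so $H^0$ projects onto $\overline P^0$. Let $\Gamma_1$ be the preimage of $H^0$ in $\Gamma$. It is normal in $\Gamma$, and its image in $H^0$ is dense. We let $(R,p)\in H$ act linearly on $\R^q$ by $\rho(p)R$. Then $\Gamma$ is a discrete subgroup of $S=\R^q\rtimes H$.

\begin{lemma}
The group $\Gamma_1$ is nilpotent.
\end{lemma}

\begin{proof}
Choose a Zassenhaus neighbourhood of $S$ of the form $B\times O$, with $O$ open in $H^0$. The maps $(t,h)\mapsto(\epsilon t,h)$, $\epsilon>0$, are automorphisms of $S$. They bring any finite subset of $\Gamma\cap(\R^q\times O)$ into $B\times O$. So every such subset generates a nilpotent group of class at most $\dim S$. Finally, $\Gamma\cap(\R^q\times O)$ generates $\Gamma_1$, because the image of $\Gamma_1$ is dense in the connected group $H^0$.
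\end{proof}

\begin{lemma}
For a suitable origin in $\R^q$, there is a linear subspace $F\subseteq\R^q$ which is preserved by $\Gamma$, and on which $\Gamma_1$ acts by translations.
\end{lemma}

\begin{proof}
The image $T$ of $H^0$ in $\R_{>0}\times O(q)$ is connected and nilpotent. It is therefore abelian, since compact connected nilpotent Lie groups are tori. Let $F$ be the space of vectors fixed by $T$. It is preserved by the linear parts of the elements of $\Gamma$. Over $\mathbb C$, the action of $T$ on $\R^q/F$ is a sum of non-trivial characters. By density, there is $\beta\in\Gamma_1$ whose linear part $L$ does not have the eigenvalue $1$ on $\R^q/F$.

Suppose that an element of $\Gamma_1$ acts on $\R^q/F$ as the translation by $t$. Its iterated commutators with $\beta$ act as the translations by $(L-1)^jt$, so $t=0$ by nilpotency. As $T$ is abelian, it follows that $\Gamma_1$ acts on $\R^q/F$ as an abelian group. The unique fixed point of $\beta$ in $\R^q/F$ is then the unique fixed point of $\Gamma_1$. It is fixed by $\Gamma$, because $\Gamma_1$ is normal. We choose the origin above this point.
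\end{proof}

\noindent\textbf{End of the proof of Theorem~\ref{thmClosures}.} The group $\Gamma$ acts properly on $F\times N$. So the image $\Lambda$ of $\Gamma_1$ in $F\times\overline P^0$ is discrete, and its projection to $\overline P^0$ is dense. The commutators of elements of $\Lambda$ lie in the discrete closed subgroup $\Lambda\cap\overline P^0$. By density, so do all commutators of elements of $\overline P^0$. Since $\overline P^0$ is connected, it is abelian.

Let $\mathfrak p$ be its Lie algebra. Let $\tilde\Lambda$ be the preimage of $\Lambda$ in the universal cover $F\times\mathfrak p$ of $F\times\overline P^0$, and let $W$ be its linear span. Then $\tilde\Lambda$ is a lattice in $W$, and $W$ projects onto $\mathfrak p$. Hence
\[ (F\times\mathfrak p)/W\simeq F/(F\cap W). \]
Let $r\geq0$ be the dimension of this space.

Take $\gamma\in\Gamma$ with $\lambda=\rho(\gamma)<1$. It acts on $F\times\mathfrak p$ by $\lambda R_\gamma\oplus\mathrm{Ad}(\gamma_N)$, and preserves $\tilde\Lambda$. So its determinant has absolute value $1$ on $W$, and $\lambda^r$ on the quotient by $W$. The modular function of $\overline P$ therefore satisfies
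\[ \Delta(\gamma_N)=|\det\mathrm{Ad}(\gamma_N)|^{-1}=\lambda^{\dim F-r}. \]
On the other hand, Proposition~\ref{propModular}, with $Y_1=N$ and $G=\overline P$, gives $\Delta(\gamma_N)\le\lambda^q$. Thus $\dim F-r\geq q$, which forces $F=\R^q$ and $r=0$.

The equality $F=\R^q$ means that $T$ is trivial. So $\overline P^0$ acts by isometries, and $\Gamma_1\subseteq\R^q\times\overline P^0$. The equality $r=0$ means that $\Gamma_1$ is cocompact in this group, and then so is the discrete group $\Gamma\cap(\R^q\times\overline P^0)$. Since $|\det\mathrm{Ad}(\gamma_N)|=\lambda^{-q}\ne1$, the group $\overline P^0$ is not compact.

Finally, let $y\in N$. The orbit $\R^q\times\overline P^0y$ is complete and flat, and its image in $\Gamma\backslash Y$ is compact. The image of $\R^q\times\{y\}$ is dense in it, since $\Gamma_1$ projects densely to $\overline P^0$. The group $\Gamma$ permutes the orbits of $\R^q\times\overline P^0$. An element of ratio $\ne1$ preserving one of them would have a fixed point, which contradicts properness. So the image is the quotient of a flat manifold by a discrete cocompact group of isometries. \qed

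\section{Sharpness of the assumptions}\label{sectSharp}

Let $\Sigma$ be the half-plane $\{(y,z):z>0\}$ with the metric $z^8dy^2+dz^2$. Its curvature is $-12/z^2$. For $\lambda>0$, the map $(y,z)\mapsto(\lambda^{-3}y,\lambda z)$ is a similarity of ratio $\lambda$. Together with the homotheties of $\R^{n-2k}$, these maps define similarities $\gamma_\lambda$ of $\Sigma^k\times\R^{n-2k}$.

\begin{proof}[Proof of Proposition~\ref{propSharp}]
Let $B$ be an open coordinate ball in the hypersurface $\{z_1=1\}$ of $\Sigma^k\times\R^{n-2k}$. Put $X=\bigcup_{\lambda>0}\gamma_\lambda B$ and $M=X/\langle\gamma_2\rangle$. Then $X$ is simply connected, with holonomy $SO(2)^k$. The leaves of the flat factor are bounded open subsets of $\R^{n-2k}$. The manifold $M\simeq S^1\times\R^{n-1}$ is the interior of a compact manifold with boundary, and the compatible metric $\bar g=z_1^{-2}g$ is smooth up to the boundary. Let $t$ be the $\bar g$-distance to the boundary. We consider metrics $g_0=u^2\bar g$, where $u$ is a function of $t$ in a collar.

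For the first assertion, take $u=t^{-\beta}$ with $\beta>1$. The metric $g_0$ is complete. In the collar, $|\theta|_{g_0}\le Ct^{\beta-1}$ and $d\vol_{g_0}=t^{-n\beta}d\vol_{\bar g}$. So $\theta\in L^p$ as soon as $p(\beta-1)\geq n\beta$. If $p>n$, this holds for large $\beta$.

For the second, choose a smooth function $s$ with $\frac{v(r-1)}{r-1}\le s(r)\le\frac{v(r)}r$ for large $r$. For $r\geq r_0$, with $r_0$ large, define
\[ t(r)=\int_r^\infty s^{-\frac1{n-1}}<\infty,\qquad u(t(r))=s(r)^{\frac1{n-1}}. \]
In the collar, $g_0=dr^2+u^2\bar g_t$, where $\bar g_t$ is the metric induced by $\bar g$ on the level sets of $t$. So $g_0$ is complete, and the level set of $r$ has area at most $Cs(r)$. Extend $u$ to the rest of $M$ in such a way that the base point is at distance at least $r_0$ from $\{r\geq r_0\}$. For $R\geq r_0$, the ball of radius $R$ then misses $\{r>R\}$. Its volume is at most $C+C\int_{r_0}^Rs=O(v(R))$.
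\end{proof}

\begin{example}\label{exTwo}
Theorem~\ref{thmMain} fails for geodesically almost complete structures. Let $M=(\Sigma\times\Sigma)/\langle\gamma_2\rangle$, whose universal cover has two non-flat factors. Along a geodesic of $\Sigma$, the quantities $c=z^8\dot y$ and $\dot z^2+c^2z^{-8}$ are constant. So the incomplete geodesics of $\Sigma$ are the vertical lines running to $z=0$. Along an incomplete geodesic of $\Sigma\times\Sigma$, all four coordinates are therefore bounded, and $\min(z_1,z_2)$ is at most the remaining length. Hence the function
\[ \omega_0=\frac{e^{-y_1^2-y_2^2-z_1-z_2}}{\min(z_1,z_2)} \]
has infinite integral along it. The volume form is $z_1^4z_2^4\,dy_1dz_1dy_2dz_2$, so $\omega_0\in L^4(\Sigma\times\Sigma)$. The formula $\omega^4=\sum_{\gamma\in\Gamma}\rho(\gamma)^4(\omega_0\circ\gamma)^4$ defines a density $\omega\geq\omega_0$ with $\int_M\omega^4<\infty$. So the structure is geodesically almost complete.
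\end{example}

\end{document}
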